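\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
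\newcommand{\ddr}{d_{\mathrm{dR}}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Deformation quantization of toric varieties]{Deformation quantization of non-affine and non-normal toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Poisson structure on a normal toric variety, given by an arbitrary fan, is quantized by a sheaf of associative algebras. The same holds for non-normal affine toric varieties which satisfy Serre's condition $(S_2)$ and are Gorenstein or seminormal in codimension one. It fails for general affine semigroup rings: we construct a toric surface and a seminormal toric fivefold with Poisson structures that have no quantization.
\end{abstract}

\keywords{Deformation quantization; Toric varieties; Affine semigroup rings}
\subjclass[2020]{13D10, 14M25, 16S80, 53D55}

\maketitle

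\section{Introduction}

Deformation quantization, as formulated in \cite{bffls}, asks whether a Poisson bracket is the first order term of an associative product. For smooth affine varieties the answer is positive, by Kontsevich's formality theorem \cite{kon} and its algebraic versions \cite{kon2}, \cite{yek}, \cite{vdb}. On a smooth variety $X$ that is not affine, formality produces a stack of algebroids \cite{kon2}, \cite{yek2}, and the obstructions to replacing this stack by a sheaf of algebras lie in $H^2(X,\cO_X)$. For singular algebras the answer can be negative, as Mathieu showed in \cite{mat}.

On a toric variety the torus invariant brackets are quantized by cocycle twists, see \cite{cls} and \cite{rz}. Arbitrary brackets were considered by Filip. The main theorem of \cite{fil} states that they can all be quantized when the toric variety is \emph{affine} and \emph{normal}, over an algebraically closed field of characteristic $0$. For non-normal toric varieties, commutative deformations were recently studied by Egert and S\"u\ss{} \cite{es}, with emphasis on the seminormal $(S_2)$ case.

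In this paper we examine both hypotheses of Filip's theorem. Over any field of characteristic $0$ we obtain the following results.
\begin{itemize}
\item Affineness can be dropped. Every Poisson structure on every normal toric variety can be quantized, with no condition on the fan or on $H^2(X,\cO_X)$ (Theorem \ref{main}(1)).
\item If $H^2(X,\cO_X)=0$, then normality can be weakened to $(S_2)$ together with a condition in codimension one. This covers all Gorenstein affine semigroup rings and all seminormal ones that satisfy $(S_2)$ (Theorem \ref{main}(2)). For affine surfaces $(S_2)$ alone is enough (Proposition \ref{surfaces}).
\item Normality cannot be dropped. There is an affine counterexample in dimension two, the lowest possible dimension, and there is a seminormal one (Theorems \ref{counter1} and \ref{counter2}). Both are smooth in codimension one, so only $(S_2)$ fails.
\end{itemize}
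We do not know whether $(S_2)$ alone suffices for affine toric varieties of dimension at least three, nor whether the vanishing of $H^2(X,\cO_X)$ is needed when $X$ is not normal.

From \cite{fil} we take the idea of applying formality on a smooth space of which $X$ is a quotient. However, the lift of the bracket constructed there can have poles (Remark \ref{poles}). We therefore do not use the theorem of \cite{fil}, and we obtain an independent proof of it. Our lift depends on auxiliary variables and satisfies the Jacobi identity only up to homotopy. This device comes from the theory of dynamical $r$-matrices: the bivector $\pi_0$ below is the one used by Xu \cite{xu}, and formality was applied in that setting by Calaque \cite{cal}. The homotopy lift exists because any three rays of a strictly convex cone are linearly independent. Along the non-normal divisors we work in logarithmic coordinates and inspect Kontsevich's graphs. To avoid $H^2(X,\cO_X)$ we add further charts, chosen by means of a visibility graph.

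The paper is organized as follows. Section 2 fixes notation and recalls the formality theorem in the form that we need. In Section 3 we describe polyvector fields and lift Poisson structures. Section 4 contains the proof of the main theorem, and Section 5 treats surfaces and the counterexamples.

\section{Preliminaries}

Let $k$ be a field of characteristic $0$ and let $\NN=\{0,1,\dots\}$. We give $q$-vector fields and Hochschild $q$-cochains the degree $q$. With this convention the bracket of a differential graded Lie algebra (dgla) has degree $-1$, and Maurer--Cartan (MC) elements have degree $2$.

\begin{definition}
A \emph{quantization} of a Poisson structure $p$ on a variety $X$ is a sheaf $\cA$ of flat, $\hslash$-adically complete associative $k[[\hslash]]$-algebras with an isomorphism $\cA/\hslash\cA\cong\cO_X$, such that $\hslash^{-1}(ab-ba)$ induces $p$.
\end{definition}

For $X=\spec(A)$ this amounts to an associative product $*$ on $A[[\hslash]]$ which deforms the product of $A$ and whose commutator induces $p$. Such a product automatically has a unit. Modulo $\hslash^n$ all its inner derivations are nilpotent, so Ore localization turns it functorially into a sheaf (cf.\ \cite[Section 2]{kap}). The products that we construct have the special form
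\begin{equation}\label{star}
f*g=fg+\tfrac12\hslash\, p(f,g)+O(\hslash^2)
\end{equation}
required in \cite{fil}. Our non-existence results do not assume this form.

\subsection{Toric varieties}
Let $M,N$ be dual lattices and $N_k=N\otimes k$. A \emph{toric variety} is a separated variety $X$ containing the torus $\spec k[M]$ as a dense open subset, such that the torus action extends to $X$ and $X$ is covered by invariant affine open subsets. We do not assume that $X$ is normal (see \cite{gt}).

Let $\Sigma$ be the fan of the normalization. Each $\sigma\in\Sigma$ gives a chart $X_\sigma=\spec k[\Lambda_\sigma]$, where $\Lambda_\sigma$ is a finitely generated semigroup which generates the group $M$ and the cone $\sigma^\vee$. We denote rays by the letter $j$, their primitive generators by $a_j\in N$, and the set of rays of $\sigma$ by $\sigma(1)$. For any set $F$ of rays we put
$$\Lambda_F=\bigcap_{j\in F}\Lambda_j,\qquad A_F=k[\Lambda_F]\qquad(\Lambda_\emptyset=M).$$
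If $X$ satisfies $(S_2)$, then functions extend over subsets of codimension two, and hence $\Lambda_\sigma=\Lambda_{\sigma(1)}$.

\subsection{Formality}
Let $\partial_1,\dots,\partial_\nu$ be the coordinate vector fields of the algebra $k[[s_1,\dots,s_\nu]]$. Consider a directed graph with $n$ \emph{aerial} and $m$ \emph{ground} vertices, in which every edge starts at an aerial vertex and ends at a \emph{different} vertex. Place polyvector fields $\gamma_1,\dots,\gamma_n$ at the aerial vertices and functions $f_1,\dots,f_m$ at the ground vertices.

For a labelling of the edges by $\partial_1,\dots,\partial_\nu$, take at each aerial vertex the coefficient selected by the outgoing labels. Differentiate the function at every vertex by the incoming labels, and multiply the results. The sum over all labellings is the value of the \emph{graph operator}. Graph operators commute with affine changes of coordinates. They also commute with Lie derivatives along \emph{affine} vector fields, that is, fields whose coefficients have degree at most $1$.

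\begin{theorem}[Kontsevich, Dolgushev]\label{formality}
There is an $L_\infty$-morphism $\cU=(\cU_n)_{n\ge1}$ from polyvector fields to Hochschild cochains of $k[[s_1,\dots,s_\nu]]$ such that:
\begin{enumerate}
\item $\cU_1$ is the Hochschild--Kostant--Rosenberg (HKR) map;
\item each $\cU_n$ is a linear combination of graph operators;
\item $\cU_n(\xi,\gamma_2,\dots,\gamma_n)=0$ if $n\ge2$ and $\xi$ is an affine vector field.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k=\RR$ see \cite[Sections 6.4 and 7]{kon}. There (3) is stated for linear fields, and their translates span the affine fields. The passage to $\QQ$, and hence to any $k$, is due to Dolgushev \cite{dol}. We recall his argument in order to see that it respects (3).

Call a map with at least two arguments \emph{good} if it satisfies (2) and (3). Good maps of given arity and degree form a finite dimensional space defined over $\QQ$. Suppose that $\cU$ is a real solution with $\cU_1,\dots,\cU_{n-1}$ rational. The $L_\infty$-equations of arities $n$ and $n+1$ form an inhomogeneous linear system over $\QQ$ for the pair of good maps $(\cU_n,\cU_{n+1})$. So this system has a rational solution $(\mathcal V_n,\mathcal V_{n+1})$.

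By the first equation $\mathcal V_n-\cU_n$ is killed by the Hochschild differential $\delta$. The HKR quasi-isomorphism has a natural homotopy inverse and homotopy, which only rearrange the edges ending at ground vertices. Hence $\mathcal V_n-\cU_n=\cU_1\circ g+\delta h$ with $\cU_1\circ g$ and $h$ good. By the second equation $g$ is a Chevalley--Eilenberg cocycle. Compose $\cU$ with the $L_\infty$-automorphism $\exp(g)$ and apply the gauge transformation given by $h$. This replaces $\cU_n$ by $\mathcal V_n$ and does not change the lower components.

The first operation clearly preserves goodness. So does the second, because inserting $\xi$ into the infinitesimal variation of $\cU$ gives
$$\pm\Big([\xi,h(\gamma_1,\dots,\gamma_n)]-\sum_ih(\gamma_1,\dots,[\xi,\gamma_i],\dots,\gamma_n)\Big)=0.$$
We conclude by induction on $n$.
\end{proof}

\subsection{The Thom--Sullivan complex}
Fix sets of rays $F_1,\dots,F_r$ and let $\Delta$ be the simplex with vertices $1,\dots,r$. For a non-empty set $Q$ of vertices, let $\Delta_Q$ be the corresponding face, $\Omega(\Delta_Q)$ its algebra of polynomial differential forms, and $F_Q=\bigcap_{i\in Q}F_i$. Given complexes $G(F)$ with $G(F)\subset G(F')$ for $F'\subset F$, put
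$$\Tot G=\{\alpha\in\Omega(\Delta)\otimes G(\emptyset)\mid \alpha|_{\Delta_Q}\in\Omega(\Delta_Q)\otimes G(F_Q)\text{ for all }Q\}.$$
We write $D$ for its total differential. The following facts are standard (see \cite{nav}, \cite{hin}). The functor $\Tot$ is exact and takes dglas to dglas. Integration over the faces is a quasi-isomorphism from $\Tot G$ to the total \v Cech complex $\bigoplus_QG(F_Q)[1-|Q|]$.

\section{Polyvector fields on toric varieties}

\subsection{The semigroup of a ray}
Fix a ray $j$, and call $\lan a_j,m\ran$ the \emph{height} of $m\in M$. The elements of $\Lambda_j$ of height zero form a subgroup $L_j$ of finite index in $a_j^\perp\cap M$. We put
$$P_j=\Lambda_j\setminus L_j,\qquad E_j=\{R\in M\mid R+P_j\subset\Lambda_j\}.$$
The ray is \emph{regular} if $\Lambda_j$ contains all elements of height $\ge0$, and \emph{singular} otherwise. For a regular ray, $E_j$ consists of the elements of height $\ge-1$. Let $(\cO_j,\fm_j)$ be the local ring of $X$ at the generic point of the divisor of $j$. It is the localization of $k[\Lambda_j]$ at the prime ideal $k[P_j]$.

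On singular rays we will impose the following condition:
\begin{equation}\tag{$*$}\label{cond}
R+R'\in\Lambda_j\quad\text{for all }R,R'\in E_j\text{ of positive height.}
\end{equation}

\begin{lemma}\label{ray}
Let $j$ be a singular ray. Then $E_j+P_j\subset P_j$, the set $E_j$ is a semigroup, and its elements have height $\ge0$. If $\cO_j$ is Gorenstein or seminormal, then \eqref{cond} holds.
\end{lemma}

\begin{proof}
Suppose that $R+m\in L_j$ with $R\in E_j$ and $m\in P_j$. For every $m'\in P_j$ we get $m'-m=(R+m')-(R+m)\in\Lambda_j$. Induction on the height gives $\Lambda_j=L_j+\NN m$. Then $M=L_j\oplus\ZZ m$ and $j$ is regular, a contradiction. Thus $E_j+P_j\subset P_j$. It follows that $E_j$ is a semigroup and that $nR+m\in P_j$ for all $n\in\NN$, so $R$ has height $\ge0$.

The module $k[E_j]/k[\Lambda_j]$ is killed by $k[P_j]$. It is free over $k[L_j]$, with a basis indexed by the $L_j$-cosets in $E_j\setminus\Lambda_j$, and its localization embeds in $(\cO_j:\fm_j)/\cO_j\cong\operatorname{Ext}^1(\cO_j/\fm_j,\cO_j)$. If $\cO_j$ is Gorenstein, the last space has dimension one, so there is at most one such coset.

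In this case let $R,R'\in E_j$ have positive height. If one of them is in $P_j$, then so is $R+R'$. Otherwise both lie in the unique coset. The element $R+R'\in E_j$ has a different height, so it lies in $\Lambda_j$.

Now let $\cO_j$ be seminormal and let $m\in M$ have positive height. Since the conductor of $k[\Lambda_j]$ is a non-zero monomial ideal, $nm\in\Lambda_j$ for all large $n$. Seminormality gives $x^m\in\cO_j$. So the monomial ideal $\{f\in k[\Lambda_j]\mid fx^m\in k[\Lambda_j]\}$ is not contained in $k[P_j]$, and it contains a unit. Hence $m\in\Lambda_j$, which implies \eqref{cond}.
\end{proof}

An element $v\in N_k$ acts on $k[M]$ by the derivation $x^m\mapsto\lan v,m\ran x^m$. For a set $F$ of rays put
$$E_F=\bigcap_{j\in F}E_j,\qquad I_F(R)=\{j\in F\mid R\notin\Lambda_j\}.$$

\begin{definition}
Let $\ft(F)$ be the span of the polyvector fields $x^R\omega$ with $R\in E_F$, $\omega\in\bigwedge N_k$, and $a_j\wedge\omega=0$ for all $j\in I_F(R)$.
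\end{definition}

\begin{lemma}\label{bivector}
A Poisson structure $p$ on $X$ lies in $\ft(F)$ for every $F$.
\end{lemma}

\begin{proof}
Let $x^R\omega\ne0$ be a homogeneous component of $p$ and let $j$ be a ray. Since $p$ preserves $k[\Lambda_j]$, we have $R+m+m'\in\Lambda_j$ whenever $m,m'\in\Lambda_j$ and $\omega(m,m')\ne0$. If $a_j\wedge\omega\ne0$, we can choose $m,m'\in L_j$, and so $R\in\Lambda_j$. Otherwise $\omega=a_j\wedge v$, and there is $m'\in L_j$ with $\lan v,m'\ran\ne0$. Then $\omega(m,m')\ne0$ for all $m\in P_j$, and so $R\in E_j$.
\end{proof}

\subsection{Lifting up to homotopy}
Let $J$ be the set of regular rays of $\Sigma$, and put
$$O=k[M][z_j^{\pm1},y_j\mid j\in J],\qquad w^m=x^m\prod_{j\in J}z_j^{\lan a_j,m\ran}\quad(m\in M).$$
We let $N_k$ act trivially on $z_j$ and $y_j$. Put $e_j=z_j\,\partial/\partial z_j$ for regular $j$ and $e_j=a_j$ for singular $j$. Let
$$V=N_k\oplus\bigoplus_{j\in J}ke_j,$$
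and let $\pr:V\to N_k$ be the retraction with $\pr(e_j)=a_j$. Then $v(w^m)=\lan\pr v,m\ran w^m$ for $v\in V$. The fields $\xi_j=e_j-a_j$, $j\in J$, form a basis of $\ker(\pr)$. The functions killed by all $\xi_j$ are spanned by the monomials $y^\beta w^m$. Finally, consider the Poisson structure
$$\pi_0=\sum_{j\in J}\xi_j\wedge\frac{\partial}{\partial y_j}.$$

\begin{definition}
Let $\fc(F)$ be the span of the polyvector fields $y^\beta w^R\omega$ with $\beta\in\NN^J$, $R\in E_F$, $\omega\in\bigwedge V$, and $e_j\wedge\omega=0$ for all $j\in I_F(R)$.
\end{definition}

For a regular ray $j\in F$, these conditions say exactly that there is no pole along $z_j=0$. The operator $d=[\pi_0,\cdot\,]$ acts on $\fc(F)$, up to sign, as $\sum_j\xi_j\wedge\partial/\partial y_j$, where the derivatives are applied to the coefficients. We extend $\pr$ to a map $\fc(F)\to\ft(F)$ by $y_j\mapsto0$ and $w^R\mapsto x^R$.

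\begin{lemma}\label{dgla}
With the Schouten bracket, $(\fc(F),d)$ and $(\ft(F),0)$ are dglas, and $\pr$ is a morphism between them.
\end{lemma}

\begin{proof}
The bracket on $\fc(\emptyset)$ is $k[y]$-bilinear and
$$[w^R\omega,w^{R'}\omega']=w^{R+R'}(\pm\iota_{R'}\omega\wedge\omega'\pm\omega\wedge\iota_R\omega'),$$
where $\iota_R$ is the contraction with $\lan\pr(\cdot),R\ran$. The same formula holds in $\ft(\emptyset)$, so $\pr$ respects brackets. Clearly $\pr\circ d=0$.

Brackets do not create poles, so the conditions at regular rays are preserved. Let $j\in F$ be singular. Then $R+R'\in E_j$ by Lemma \ref{ray}. Suppose that $R+R'\notin\Lambda_j$. If neither $R$ nor $R'$ is in $\Lambda_j$, then $e_j$ divides both $\omega$ and $\omega'$, and hence it divides the bracket. Otherwise we may assume that $R\notin\Lambda_j$ and $R'\in L_j$. Then $e_j$ divides $\omega$, and it divides $\iota_{R'}\omega$ because $\iota_{R'}e_j=0$. The same argument applies to $\ft(F)$.
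\end{proof}

\begin{definition}
A set $F$ of rays is \emph{admissible} if every subset of $\{a_j\mid j\in F\}$ with at most three elements is linearly independent.
\end{definition}

The set $\sigma(1)$ is admissible for every $\sigma\in\Sigma$, since a plane contains at most two extremal rays of a strictly convex cone.

\begin{lemma}\label{koszul}
If $F$ is admissible, then $\pr:\fc(F)\to\ft(F)$ is surjective in degrees $\le2$, and its kernel $\fk(F)$ has no cohomology in degrees $\le3$.
\end{lemma}

\begin{proof}
Fix $R\in E_F$ and let $W\subset V$ be the span of the $e_j$ with $j\in I_F(R)$. The $R$-components of the two complexes are
$$\det W\otimes\bigwedge(V/W)\otimes k[y]\qquad\text{and}\qquad\det(\pr W)\otimes\bigwedge(N_k/\pr W).$$

If $\pr$ is injective on $W$, then the $\xi_j$ are linearly independent in $V/W$. The first complex is then the tensor product of the second with the de Rham complex of $k[y]$, where $\xi_j$ plays the role of $dy_j$. So $\pr$ is a surjective quasi-isomorphism on this component.

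Otherwise the $a_j$ with $j\in I_F(R)$ are linearly dependent. By admissibility there are at least four of them and $\dim\pr W\ge3$, whence $\dim W\ge4$. Thus the first complex vanishes in degrees $\le3$ and the second in degrees $\le2$.
\end{proof}

\begin{proposition}\label{lift}
Let $F_1,\dots,F_r$ be admissible and let $p$ be a Poisson structure on $X$. There is an MC element $\Pi=\sum_{n\ge1}\hslash^n\Pi_n$ of $(\Tot\fc)[[\hslash]]$ with $\pr\Pi=\hslash p$, such that the $0$-form component of $\Pi_1$ does not depend on $y$.
\end{proposition}

\begin{proof}
By Lemma \ref{bivector} we may regard $p$ as a constant element of $\Tot\ft$. By Lemma \ref{koszul} the map $\Tot\fc\to\Tot\ft$ is surjective in degree $2$ and $H^3(\Tot\fk)=0$. Hence $p$ lifts to a cocycle $\Pi_1$.

Define the weight as the polyvector degree plus the degree in $y$. Both $D$ and $\pr$ preserve weights, so we may replace $\Pi_1$ by its part of weight $2$. Its $0$-form component is then a bivector independent of $y$.

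Suppose that $\Pi_1,\dots,\Pi_{n-1}$ solve the MC equation modulo $\hslash^n$, with $\pr\Pi_i=0$ for $i\ge2$. By the Jacobi identity, $\frac12\sum_{i=1}^{n-1}[\Pi_i,\Pi_{n-i}]$ is a cocycle of degree $3$. It lies in $\Tot\fk$ because $[p,p]=0$. So it equals $-D\Pi_n$ for some $\Pi_n\in\Tot\fk$.
\end{proof}

\begin{remark}\label{poles}
In \cite[Section 5]{fil} the coefficients $\omega$ of $p$ are extended by zero on a fixed complement of $M\otimes k$ in $k^{\sigma(1)}$. Consider the cone $x_1x_4=x_2x_3$, where $x_i=x^{m_i}$, with the Jacobian bracket whose Casimir function is $x_1+x_4$. This bracket has two components, of degrees $-m_1$ and $-m_4$. For each of the four rays one of these degrees has height $-1$.

If the complement is spanned by $t$, the extended coefficients lie in $\bigwedge^2t^\perp$. Absence of poles would then force $e_j\in t^\perp$ for all four rays, that is, $t=0$. So this extension has poles for every choice of the complement.
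\end{remark}

\section{Deformation quantization of toric varieties}

In this section we assume that every singular ray satisfies \eqref{cond}.

\subsection{Graph operators}
Embed $O$ in a power series ring by $x^m\mapsto\exp\lan s,m\ran$, $z_j\mapsto1+s_j'$ and $y_j\mapsto s_j''$. The coordinate vector fields are then a basis of $N_k$, the $\partial/\partial z_j$ and the $\partial/\partial y_j$. Hence graph operators preserve $O$, and the $\xi_j$ are affine vector fields.

Let $B(F)$ be the degree $0$ part of $\fc(F)$. Identifying $x^m\in A_F$ with $w^m$, we have $B(F)=A_F[y]$.

\begin{lemma}\label{graphs}
Let each of $\gamma_1,\dots,\gamma_n$ be either $\pi_0$ or an element of $\fc(F)$, and let $f_1,\dots,f_m\in B(F)$. The value of any graph operator on these arguments lies in $B(F)$. If the arguments are homogeneous in $y$, then the $y$-degree of the value is their total $y$-degree minus the number of arguments $\pi_0$.
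\end{lemma}

\begin{proof}
A vertex carrying $\pi_0$ emits exactly one edge labelled by some $\partial/\partial y_j$, and the other vertices emit none. This gives the last claim.

We may assume that the argument at each vertex $v$ is $M$-homogeneous, of degree $R_v\in E_F$. Here $\pi_0$ has degree $0$. All arguments commute with the $\xi_j$, so the value does too. It therefore lies in $w^Rk[y]$, where $R=\sum_vR_v$. Assume that it is non-zero, and let $j\in F$. We must show that $R\in\Lambda_j$.

If $j$ is regular, no argument has a pole along $z_j=0$. Neither has the value, so $\lan a_j,R\ran\ge0$.

Let $j$ be singular. If some $R_v$ is in $P_j$, then $R\in P_j$ by Lemma \ref{ray}. If all $R_v$ are in $L_j$, then $R\in L_j$. In the remaining case no $R_v$ is in $P_j$, and some vertex is \emph{exceptional}, meaning that $R_v\notin\Lambda_j$.

Choose the basis of $N_k$ so that it contains $a_j$, and fix a labelling with non-zero contribution. The polyvector field at an exceptional vertex is divisible by $a_j$, so this vertex emits an edge labelled $a_j$. The derivation $a_j$ acts at the end $v$ of this edge as multiplication by the height of $R_v$. This height is therefore non-zero, and so it is positive. As $R_v\notin P_j$, the vertex $v$ is again exceptional.

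Repeating the argument at $v$, we find an edge from $v$ to a vertex $v'$ such that $R_{v'}$ has positive height. We have $v'\ne v$ by the definition of our graphs. Now \eqref{cond} gives $R_v+R_{v'}\in P_j$, and so $R\in P_j$.
\end{proof}

Let $B=B(\emptyset)$. We twist $\cU$ by $\pi_0$: for $\gamma_i\in\fc(\emptyset)$ we define cochains on $B$ by
\begin{align*}
\mu_0(f,g)&=fg+\sum_{l\ge1}\frac1{l!}\,\cU_l(\pi_0,\dots,\pi_0)(f,g),\\
\cU_n'(\gamma_1,\dots,\gamma_n)&=\sum_{l\ge0}\frac1{l!}\,\cU_{n+l}(\gamma_1,\dots,\gamma_n,\pi_0,\dots,\pi_0).
\end{align*}
By Lemma \ref{graphs}, an expression built from graph operators vanishes once the number of copies of $\pi_0$ exceeds the total $y$-degree of the other arguments. So these sums, and the sums occurring in the twisted $L_\infty$-equations, are finite on any given arguments. The usual twisting argument therefore applies. The product $\mu_0$ is associative, and $\cU'$ is an $L_\infty$-morphism from $(\fc(\emptyset),d)$ to the Hochschild dgla of $(B,\mu_0)$.

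Let $\fd(F)$ be the sub-dgla of cochains that preserve $B(F')$ for every $F'\subset F$. By Lemma \ref{graphs} it contains $\mu_0$, and $\cU'$ maps $\fc(F)$ to $\fd(F)$. Extending $\Omega(\Delta)$-linearly, we get an $L_\infty$-morphism $\cU':\Tot\fc\to\Tot\fd$.

\subsection{Reduction and gluing}

\begin{proposition}\label{glue}
Let $X$ satisfy $(S_2)$. Let $F_1,\dots,F_r$ be admissible sets such that each $\sigma(1)$, $\sigma\in\Sigma$, is contained in one of them. If $H^2(\Tot A_\bullet)=0$, then every Poisson structure $p$ on $X$ has a quantization, which is of the form \eqref{star} on each chart $X_\sigma$.
\end{proposition}

\begin{proof}
STEP 1: An MC element and central functions.

Take $\Pi$ from Proposition \ref{lift} and put
$$\Gamma=\sum_{n\ge1}\frac1{n!}\,\cU_n'(\Pi,\dots,\Pi),\qquad\Phi(\gamma)=\sum_{n\ge0}\frac1{n!}\,\cU'_{n+1}(\gamma,\Pi,\dots,\Pi).$$
Then $\Gamma$ is an MC element of $\hslash(\Tot\fd)[[\hslash]]$, and $\Phi$ intertwines the differentials $D+[\Pi,\cdot\,]$ and $D+[\Gamma,\cdot\,]$.

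Let $Y_j=\Phi(y_j)$ for $j\in J$. This is a $0$-form with values in $B[[\hslash]]$. We have $Dy_j=\pm\xi_j$ and $[\Pi,y_j]=0$. By Theorem \ref{formality}(3), $\Phi(\xi_j)$ is the derivation $\xi_j$, which is zero on $B$. Hence
\begin{equation}\label{closed}
DY_j+[\Gamma,Y_j]=0.
\end{equation}

Modulo $\hslash$ we have $Y_j=y_j+\cU_2(y_j,\pi_0)$, by counting the degree in $y$. The last term vanishes, since both edges leaving $\pi_0$ would have to end at the linear function $y_j$. Thus $Y_j\equiv y_j\pmod\hslash$.

\smallskip
STEP 2: Removing the $2$-form component.

Write $\Gamma=\Gamma^0+\Gamma^1+\Gamma^2$, where $\Gamma^q$ is a $q$-form with values in $(2-q)$-cochains. The $3$-form part of the MC equation reads $\ddr\Gamma^2+[\Gamma^1,\Gamma^2]=0$. So if $\Gamma^2\equiv0\pmod{\hslash^n}$, its coefficient of $\hslash^n$ is a $2$-cocycle of $\Tot B(\bullet)=(\Tot A_\bullet)\otimes k[y]$. By assumption it equals $\ddr b$ for a $1$-form $b\in\Tot B(\bullet)$.

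The gauge transformation by $\pm\hslash^nb$ makes $\Gamma^2$ vanish modulo $\hslash^{n+1}$. It does not change $\Gamma^0$. It also fixes $Y_j$, as the bracket of two $0$-cochains is zero. Passing to the limit, we may assume that $\Gamma^2=0$ and that \eqref{closed} still holds.

The remaining equations say that $\mu_0+\Gamma^0$ is a family of associative products over $\Delta$, that the $Y_j$ are central, and that $\ddr+\Gamma^1$ is a flat connection for which the product and the $Y_j$ are parallel. Let $*_i$ and $Y_j(i)$ be their values at the vertex $i$.

Since $\Gamma^1\equiv0\pmod\hslash$, parallel transport is defined by iterated integrals of polynomials. It gives algebra isomorphisms
$$g_{ii'}:(B[[\hslash]],*_{i'})\to(B[[\hslash]],*_i),\qquad g_{ii'}\equiv\mathrm{id}\pmod\hslash,$$
which send $Y_j(i')$ to $Y_j(i)$. By flatness $g_{ii'}g_{i'i''}=g_{ii''}$. On the edge joining $i$ and $i'$ the form $\Gamma^1$ takes values in $\fd(F_i\cap F_{i'})$. Hence $g_{ii'}$ preserves $B(F)[[\hslash]]$ for all $F\subset F_i\cap F_{i'}$.

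\smallskip
STEP 3: Eliminating the variables $y_j$.

For $F\subset F_i$ let $\cA_i(F)$ be the quotient of $(B(F)[[\hslash]],*_i)$ by the two-sided ideal $\sum_jB(F)[[\hslash]]*_iY_j(i)$. Introduce new variables $t=(t_j)_{j\in J}$ and consider the $k[[\hslash]]$-linear map
$$A_F[t][[\hslash]]\to B(F)[[\hslash]],\qquad ft_{j_1}\cdots t_{j_l}\mapsto f*_iY_{j_1}(i)*_i\cdots*_iY_{j_l}(i).$$
Modulo $\hslash$ it sends $ft^\beta$ to $fy^\beta$ plus terms of lower degree in $y$, so it is bijective. It turns multiplication by $t_j$ into multiplication by $Y_j(i)$. Consequently the natural map $A_F[[\hslash]]\to\cA_i(F)$ is bijective.

Let $f,g\in A_F$. Neither $f,g$ nor the value $\Pi_1(i)$ of $\Pi_1$ at the vertex $i$ depends on $y$. By Lemma \ref{graphs}, the terms containing $\pi_0$ do not contribute to $f*_ig$ modulo $\hslash^2$. Therefore
$$f*_ig\equiv fg+\hslash\,\cU_1(\Pi_1(i))(f,g)=fg+\tfrac12\hslash\,p(f,g)\pmod{\hslash^2}.$$
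So $\cA_i(F)$ is a quantization of $A_F$ of the form \eqref{star}.

\smallskip
STEP 4: Gluing.

For each $\sigma\in\Sigma$ choose $i(\sigma)$ with $\sigma(1)\subset F_{i(\sigma)}$. By $(S_2)$ we have $X_\sigma=\spec A_{\sigma(1)}$, so $\cA_{i(\sigma)}(\sigma(1))$ defines a quantization of $X_\sigma$. For a face $\tau$ of $\sigma$, the natural map $\cA_{i(\sigma)}(\sigma(1))\to\cA_{i(\sigma)}(\tau(1))$ identifies the restriction of this sheaf to $X_\tau$ with the sheaf of the second algebra. Hence $g_{i(\sigma)i(\sigma')}$ induces an isomorphism over $X_\sigma\cap X_{\sigma'}=X_{\sigma\cap\sigma'}$. These isomorphisms satisfy the cocycle condition, and the sheaves glue.
\end{proof}

\subsection{Visibility}
Taking for $F_i$ the sets $\sigma(1)$ gives $H^2(\Tot A_\bullet)=H^2(X,\cO_X)$, which need not vanish. For normal $X$ we now find a better choice.

Two points of a finite subset $Z$ of a real affine space are \emph{visible} from each other if the open segment between them contains no point of $Z$ (see e.g.\ \cite{kpw}). Let $K(Z)$ be the simplicial complex whose simplices are the sets of pairwise visible points.

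\begin{lemma}\label{visible}
We have $H^1(K(Z);k)=0$.
\end{lemma}

\begin{proof}
A generic affine map to a plane is injective on $Z$ and creates no new collinear triples. So we may assume that $Z\subset\RR^2$. We use induction on $|Z|$, the case $|Z|\le1$ being trivial.

Let $v$ be a vertex of the convex hull of $Z$. It lies between no two points of $Z$, so $K(Z)$ is obtained from $K(Z\setminus\{v\})$ by attaching a cone over the link of $v$. The other points lie on finitely many half-lines from $v$, contained in an angle smaller than $\pi$. The vertices of the link are the points nearest to $v$ on these half-lines.

Two such points on consecutive half-lines are visible from each other, because the open sector between the half-lines misses $Z$. Thus the link is non-empty and connected. By the Mayer--Vietoris sequence, $H^1(K(Z))$ injects into $H^1(K(Z\setminus\{v\}))=0$.
\end{proof}

\begin{proposition}\label{charts}
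Let $X$ be normal. Let $F_1,\dots,F_r$ be all the admissible sets $F$ such that, for any two distinct $j,j'\in F$, no ray generator of $\Sigma$ lies in $\RR_{>0}a_j+\RR_{>0}a_{j'}$. Then every $\sigma(1)$ occurs among the $F_i$, and $H^2(\Tot A_\bullet)=0$.
\end{proposition}

\begin{proof}
A ray of $\Sigma$ contained in $\sigma$ is a face of $\sigma$. This gives the first claim.

Fix $R\in M$ and let $Z$ be the set of rays $j$ with $\lan a_j,R\ran<0$. By normality, $R\in\Lambda_F$ if and only if $F\cap Z=\emptyset$. So the $R$-component of the \v Cech complex of $A_\bullet$ is the cochain complex of the pair $(\Delta,\Delta_R)$, where $\Delta_R$ consists of the faces $\Delta_Q$ with $F_Q\cap Z\ne\emptyset$. Its second cohomology is $H^1(\Delta_R;k)$.

Regard $Z$ as a set of points by intersecting its rays with the hyperplane $\lan\cdot,R\ran=-1$. Any ray generator in the cone spanned by two rays of $Z$ is again negative on $R$. Moreover, three pairwise visible points are not collinear, so the corresponding $a_j$ are linearly independent. It follows that a subset of $Z$ occurs among the $F_i$ if and only if it is a simplex of $K(Z)$.

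Hence $\Delta_R$ is the nerve of the covering of $K(Z)$ by the simplices $F_i\cap Z$. By the nerve theorem and Lemma \ref{visible} we get $H^1(\Delta_R;k)=0$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a toric variety over a field of characteristic $0$. Every Poisson structure on $X$ can be quantized in each of the following cases:
\begin{enumerate}
\item $X$ is normal;
\item $X$ satisfies $(S_2)$, $H^2(X,\cO_X)=0$, and every singular ray satisfies \eqref{cond}.
\end{enumerate}
The last condition holds if every local ring of $X$ of dimension one is Gorenstein or seminormal.
\end{theorem}

\begin{proof}
We apply Proposition \ref{glue}. In case (1) there are no singular rays, and we use the sets from Proposition \ref{charts}. In case (2) we use the sets $\sigma(1)$, for which the \v Cech complex of $A_\bullet$ computes $H^\bullet(X,\cO_X)$. The last statement is part of Lemma \ref{ray}.
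\end{proof}

\begin{corollary}
Let $\Lambda$ be an affine semigroup such that $k[\Lambda]$ is Gorenstein, or is seminormal and satisfies $(S_2)$. Then every Poisson structure on $k[\Lambda]$ is quantized by a product of the form \eqref{star}.
\end{corollary}

\section{Surfaces and counterexamples}

\subsection{Toric surfaces}
In dimension two, condition \eqref{cond} is not needed.

\begin{proposition}\label{surfaces}
Every Poisson structure $p$ on an affine toric surface satisfying $(S_2)$ can be quantized.
\end{proposition}

\begin{proof}
Complete the ray generators to a basis $a_1,a_2$ of $N\otimes\QQ$, and put $\Lambda_j=M$ if $a_j$ is not a ray generator. The coordinate ring is $A=k[\Lambda_1\cap\Lambda_2]$. Consider the cochains
$$(x^{m_1},\dots,x^{m_n})\mapsto\varphi(m_1,\dots,m_n)\,x^{R+m_1+\dots+m_n}$$
on $k[M]$ with $\varphi$ a polynomial.

For $j=1,2$ we define a space $G_j^n(R)$ of polynomials in the heights $h_i=\lan a_j,m_i\ran$. If $R\in\Lambda_j$, it consists of all polynomials. If $R\notin\Lambda_j$, it consists of:
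\begin{itemize}
\item those vanishing at all $h\in\NN^n$ with $\lan a_j,R\ran+\sum h_i<0$, if $j$ is regular;
\item those vanishing at $h=0$, if $j$ is singular and $R\in E_j$;
\item only the zero polynomial, if $j$ is singular and $R\notin E_j$.
\end{itemize}
Let $G$ be the span of the cochains with $\varphi\in G_1^n(R)\otimes G_2^n(R)$. Thus $G$ is cut out by one condition for each ray.

For a regular ray, the condition says that the cochain preserves $k[\Lambda_j]$. For a singular ray, it says that $R\in E_j$ and that $\varphi$ vanishes on $(a_j^\perp)^n$ unless $R\in\Lambda_j$. Such cochains also preserve $k[\Lambda_j]$. They are closed under insertion of one, of degree $R'$, into another, of degree $R$. Indeed, if $R+R'\notin\Lambda_j$, then either $R'\notin\Lambda_j$, or $R'\in L_j$ and $R\notin\Lambda_j$. In both cases the composite vanishes on arguments of height zero.

So $G$ is a dgla of cochains preserving $A$, and $p\in G$ by Lemma \ref{bivector}.

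Each $G_j^\bullet(R)$ is a cosimplicial vector space with cohomology only in degrees $\le1$. This follows from the HKR theorem in dimension one. Indeed, $G_j^\bullet(R)$ is zero, or is a homogeneous component of the complex of polydifferential operators on $k[z^{\pm1}]$ or $k[z]$, or is the direct summand complementary to the constant polynomials in such a component. By the Eilenberg--Zilber theorem $H^3(G)=0$. Hence $\frac12\hslash p$ extends order by order to an MC element of $G[[\hslash]]$.
\end{proof}

The next surface is obtained from the affine plane by omitting six monomials. It is smooth outside one point.

\begin{theorem}\label{counter1}
Let $(d_1,d_2,d_3,d_4)=(2,1,1,2)$ and $d_i=0$ for all other $i\in\NN$. The semigroup ring
$$A=\bigoplus_{i\ge0}A_i\subset k[h,z],\qquad A_i=h^{d_i}z^i\,k[h],$$
is closed under the Poisson bracket $\{h,z\}=z$, and this bracket on $A$ has no quantization.
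\end{theorem}

\begin{proof}
We have $d_{i+l}\le d_i+d_l$, so $A$ is a subalgebra. It has finite codimension, so it is finitely generated. The bracket is
$$\{h^ez^i,h^fz^l\}=(el-fi)\,h^{e+f-1}z^{i+l}.$$
For monomials of $A$ this clearly lies in $A$ if $i=0$, $l=0$ or $i+l\ge5$. In the other cases $e+f-1\ge d_{i+l}$, except when $i=l=2$ and $e=f=1$, and then the coefficient is zero. So $A$ is a Poisson algebra. Suppose that $\cA$ is a quantization of it. Note that $\cA$ is a domain.

\smallskip
STEP 1: A grading.

Choose a lift of $h$ to $\cA$ and denote it again by $h$. The derivation $\hslash^{-1}\ad h$ reduces to multiplication by $i$ on $A_i$. It is therefore locally finite on each $\cA/\hslash^n\cA$. Its generalized eigenspaces give, in the limit, direct summands $\cA_i$ of $\cA$ with $\cA_i/\hslash\cA_i=A_i$ and $\cA_i\cA_l\subset\cA_{i+l}$.

By completeness $\cA_0=k[h][[\hslash]]$. Likewise, any lift of $h^{d_i}z^i$ to $\cA_i$ is a basis of $\cA_i$, both as a left and as a right $\cA_0$-module.

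\smallskip
STEP 2: An identity in $\cA_0$.

Let $u\in\cA_1$, $v\in\cA_2$ and $w\in\cA_3$ lift $h^2z$, $hz^2$ and $hz^3$. Then $v^2$ is a basis of $\cA_4$. Hence there are $a,b,c\in\cA_0$ with
$$uw=av^2,\quad wu=bv^2,\quad u^2=cv,\qquad a\equiv b\equiv h,\quad c\equiv h^3\pmod\hslash.$$
Define a $k[[\hslash]]$-algebra automorphism $\theta$ of $\cA_0$ by $uf=\theta(f)u$. Then $\theta(h)=h-\hslash+O(\hslash^2)$, and $u^2=cv$ implies $vf=\theta^2(f)v$.

From $u\cdot u^2=u^2\cdot u$ we get $\theta(c)uv=cvu$. Multiplying this by $v$ on either side and eliminating $vuv$ gives
$$\theta(c)\theta^3(c)\,uv^2=c\,\theta^2(c)\,v^2u.$$
From $(uw)u=u(wu)$ we get $av^2u=\theta(b)uv^2$. Together these yield
\begin{equation}\label{identity}
a\,\theta(c)\,\theta^3(c)=\theta(b)\,c\,\theta^2(c).
\end{equation}

\smallskip
STEP 3: Divisors.

The automorphism $\theta$ extends to the factorial ring $k[[h,\hslash]]$. Let $\operatorname{Div}$ be the free abelian group on its height one primes $\fp\ne(\hslash)$. For $\fp=(f)$ let $\deg\fp$ be the order of vanishing of $f(h,0)$ at $h=0$. This degree is $\theta$-invariant.

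No power $\theta^n$ with $n>0$ fixes such a prime. Otherwise it would induce a $k[[\hslash]]$-automorphism of the domain $k[[h,\hslash]]/\fp$. This domain is finite over $k[[\hslash]]$, so the automorphism would have finite order. Then $\theta^l(h)-h=-l\hslash(1+O(\hslash))$ would lie in $\fp$ for some $l>0$, which is impossible.

Thus $\operatorname{Div}$ is a free $\ZZ[q^{\pm1}]$-module, with $q$ acting as $\theta$. Choose one prime in each orbit and send it to its degree. This defines a $\ZZ[q^{\pm1}]$-linear map $\operatorname{Div}\to\ZZ[q^{\pm1}]$. By \eqref{identity},
$$\dv a-\dv\theta(b)=(1-q)(1+q^2)\dv c.$$
The elements $a$ and $\theta(b)$ are primes of degree $1$, and $\dv c$ has degree $3$. Applying our linear map, we get
$$q^s-q^t=(1-q)(1+q^2)C(q),\qquad s,t\in\ZZ,\quad C\in\ZZ[q^{\pm1}],\quad C(1)=3.$$
Setting $q=\sqrt{-1}$ shows that $4$ divides $s-t$. Differentiating at $q=1$ shows that $s-t=-6$. This is a contradiction.
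\end{proof}

\subsection{A seminormal example}
Equip $k[s_1,t_1,s_2,t_2,u^{\pm1}]$ with the bracket $\{s_i,t_i\}=1$, all other brackets of generators being zero. Let $\fm$ be the span of the monomials in $s_1,t_1,s_2,t_2$ of positive even degree.

\begin{theorem}\label{counter2}
The semigroup ring $A=k[u^{\pm2}]\oplus\fm[u^{\pm1}]$ is a seminormal Poisson algebra of dimension five, smooth outside a curve. It has no quantization.
\end{theorem}

\begin{proof}
We have $\{\fm,\fm\}\subset\fm$, so $A$ is a Poisson algebra. Its normalization is $(k\oplus\fm)[u^{\pm1}]$. Outside the curve defined by $\fm$ the two rings agree and are smooth. An element of the normalization lies in $A$ if and only if its image in $k[u^{\pm1}]$ is an even function of $u$. This property passes from $f^2$ and $f^3$ to $f$, so $A$ is seminormal.

We use twice the following consequence of Whitehead's lemmas. Let $\fg$ be a semisimple Lie subalgebra of a Poisson algebra $A$, acting locally finitely on $A$, and let $\cA$ be a quantization of $A$. Since $H^2(\fg,A)=0$, the inclusion of $\fg$ lifts order by order to a Lie homomorphism $\fg\to(\cA,\hslash^{-1}[\cdot,\cdot])$. The modules $\cA/\hslash^n\cA$ are locally finite, hence semisimple. So $\cA\cong A[[\hslash]]$ as a $\fg$-module.

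Suppose now that $\cA$ quantizes our algebra $A$. Let $\fg\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ be spanned by $s_i^2,s_it_i,t_i^2$ for $i=1,2$. Lift $\fg$ to $\cA$, and let $v\in\cA$ be an invariant lift of $u^2$. If $\ad v$ were non-zero, its leading coefficient in $\hslash$ would be a non-zero derivation of $A$ killing $u^2$ and $\fg$. This is impossible, because $A$ is algebraic over the subalgebra they generate.

So $v$ is central. As $u^2-1$ is not a zero divisor, $\cA'=\cA/(v-1)$ is a quantization of
$$A'=A/(u^2-1)=k\oplus\fm_+\oplus\fm_-,\qquad\fm_\pm=\tfrac12(1\pm u)\fm.$$

Let $\fg_\pm\subset\fm_\pm$ be the two copies of $\fg$, and lift $\fg_+\oplus\fg_-$ to $\cA'$. The invariants in $\cA'$ are the scalars $k[[\hslash]]$. Every irreducible submodule of $A'$ is trivial for $\fg_+$ or for $\fg_-$. Hence the equivariant multiplication map $\fg_+\otimes\fg_-\to\cA'$ is zero.

Let $e,f,h\in\cA'[\hslash^{-1}]$ be the lifts, divided by $\hslash$, of a standard basis of the first $\mathfrak{sl}_2$ in $\fg_+$. The Casimir element
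$$C=h^2+2h+4fe=h^2-2h+4ef$$
is invariant, so it is a scalar. Its product with the lift of $\fg_-$ is zero, so $C=0$.

The elements $s_1s_2$ and $t_1s_2$ give a two-dimensional irreducible representation of this $\mathfrak{sl}_2$ in $\fm_+$. Hence there are non-zero $b,b'\in\cA'$ with
$$[h,b]=b,\quad[e,b]=0,\quad[f,b]=b',\qquad[h,b']=-b',\quad[e,b']=b,\quad[f,b']=0.$$
The equations $[C,b]=0$ and $[C,b']=0$ read
$$b(2h+3)+4b'e=0,\qquad4bf=b'(2h-3).$$
Multiply the first on the right by $4f$. Using $hf=f(h-2)$, $4ef=2h-h^2$ and the second equation, we get
$$0=b'\big((2h-3)(2h-1)+8h-4h^2\big)=3b',$$
a contradiction.
\end{proof}

\end{document}
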